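# Chiral limit of Lefschetz thimbles in multi-flavor and lattice models

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a small mass $m$ breaks a continuous symmetry, the integral over a single Lefschetz thimble can diverge as $m\to0$ although the partition function stays finite. A logarithmic divergence is known in zero-dimensional models with one Goldstone mode. We extend this result to lattices of any dimension and to every symmetry-breaking pattern whose vacuum manifold is a symmetric space. Up to a fixed height of the action, the thimble integral is given by a universal integral over the non-compact dual of the vacuum manifold, with an error bound that is uniform down to $m=0$. For polynomial actions at weak coupling we prove that the rest of the thimble cannot remove the divergence. For non-Abelian patterns the divergence is a power: it is $m^{-2\lfloor n^2/4\rfloor}$ for the chiral symmetry of $n$-flavor QCD, and it occurs on the thimble of the true vacuum. In a zero-dimensional Nambu–Jona-Lasinio model we construct a complete fermionic thimble and find the same power for any number of colors.

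## 1 Introduction

An integral with a complex weight can often be tamed by moving its domain into complexified field space. Picard–Lefschetz theory [1,2] does this systematically. It writes the domain as an integer combination of Lefschetz thimbles, on each of which the imaginary part of the action is constant. This has become an approach to the sign problem [3]; see [4,5] for reviews. It is most economical when one thimble suffices.

A spontaneously broken continuous symmetry makes the saddles degenerate. One may attach a thimble to a whole orbit of saddles [2], or add a small mass $m$ and remove it at the end [6]. Kanazawa and Tanizaki [7] found that the second procedure is singular. In a zero-dimensional Nambu–Jona-Lasinio (NJL) model with $U(1)$ chiral symmetry, two thimble integrals grow like $\log m$, and only their sum is finite. They suggested that this is generic and asked about higher dimensions. Tanizaki [8] obtained the same logarithm in a zero-dimensional $O(2)$ model, traced it to the non-compactness of the complexified group, and reduced the $O(n)$ flow equations to that case.

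Later, simulations of the four-dimensional Bose gas showed that a second thimble matters at small explicit breaking [9]. Related Bessel integrals over quasi-zero modes appear in recent instanton calculations [10]. As far as we know, the divergence has not been derived for lattice field theories, and its rate has not been determined for non-Abelian symmetries.

In this paper we treat both problems. The vacuum manifold may be any compact symmetric space $K/H$, the lattice is finite but otherwise arbitrary, and the action may be complex. There are three results.

- The part of the thimble below a fixed height of the action obeys the universal formula (4.14). At weak coupling it diverges like $m^{-a}\log^b(1/m)$, with $a$ and $b$ fixed by group theory. The positive weight sampled in a one-thimble simulation therefore diverges too. This includes lattice NJL models.
- For polynomial actions, with or without a fermion determinant as a prefactor, the integral over the complete thimble diverges at least this fast. This is (4.18).
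- For spheres and for the three chiral patterns of QCD-like theories, these statements cover the thimble of the true vacuum. The exponents are given in (5.2).

Some ingredients are borrowed. For $K/H=U(n)$ our universal function is the known finite-volume partition function of bosonic quarks [11]. The rule for $a$ and $b$ is the one that governs the volume of norm balls in Lie groups [12,13]. The new step is to connect these objects with the thimbles of an interacting theory, uniformly in the mass.

Section 2 collects the facts on thimbles that we need. Section 3 solves a multi-flavor version of the model of [7]. Section 4 contains the general analysis, and Section 5 applies it to QCD-like models. Section 6 discusses consequences and limitations.

## 2 General remarks

We consider integrals
$$
Z=\int_{\mathbb R^D}dz\;R(z)\,e^{-NS(z)},\qquad S=f-\log P ,
\tag{2.1}
$$
where $f,P,R$ are polynomials with complex coefficients, independent of $N$. The parameter $N\ge1$ is a number of colors or an inverse coupling. A fermion determinant belongs to $P$ in the first case and to $R$ in the second. We call the action *polynomial* if $P=1$.

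The thimble $\mathcal J$ of a non-degenerate critical point $z_*$ is the union of the solutions of $\dot z=-\overline{\partial S}$ that converge to $z_*$. On it the *height* $t=S-S_*$, with $S_*=S(z_*)$, is real and non-negative. We call $\mathcal J$ *regular* up to a given height if every flow line, followed backward, reaches that height. This excludes Stokes phenomena and escape to infinity at finite action. Regularity is assumed whenever we integrate over a thimble.

Define
$$
A(t)=\int_{\mathcal J\cap\{S-S_*\le t\}}R\,dz,\qquad
Z_\delta=e^{-NS_*}\int_0^\delta e^{-Nt}\,dA(t).
\tag{2.2}
$$
Thus $Z_\delta$ is the integral over the thimble up to height $\delta$, and $Z_{\mathcal J}=\lim_{\delta\to\infty}Z_\delta$ is the complete thimble integral. We use four known facts.

**(i)** Choose holomorphic coordinates with $S-S_*=\xi^2/2$. For small $t$, $A(t)$ is, up to orientation, the integral of $R\,dz$ over the real ball $\xi^2\le2t$ [1,14].

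**(ii)** $A'(t)$ is the integral of the holomorphic form $R\,dz/dS$ over a compact cycle in a level set of $S$. It is analytic in $t>0$ and in the parameters of $S$ as long as the thimble is regular [1,14]. So $A$ is determined by analytic continuation from small $t$, and we need not locate the thimble.

**(iii)** Let an algebraic top form on a smooth variety be integrated, as in (ii), over continuously varying compact cycles in the fibres of an algebraic map to $\mathbb C$ or $\mathbb C^2$. The result continues analytically off an algebraic hypersurface. Compactify the base and blow it up so that the excluded set, including infinity, lies locally in $\{w_1w_2=0\}$. Then every branch is locally a finite sum of terms
$$
w_1^{\alpha_1}w_2^{\alpha_2}(\log w_1)^{j_1}(\log w_2)^{j_2}\times(\text{holomorphic}),\qquad \alpha_i\in\mathbb Q ,
\tag{2.3}
$$
with a single variable if the base is $\mathbb C$. This is the regularity and monodromy theorem [15–17].

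**(iv)** For a polynomial $S$, only finitely many complex numbers are limits of $S(z_k)$ along sequences with $(1+|z_k|)\,|\partial S(z_k)|\to0$ [18].

Fact (iv) shows that regularity is generic for polynomial actions. If the open ray $S_*+\mathbb R_{>0}$ avoids these values, then $|dz/dt|=1/|\partial S|\le C(1+|z|)$ on compact intervals of $t>0$. The thimble is then regular at all heights. When a mass tends to zero along a ray, the exceptional values are semialgebraic functions of its modulus, so their directions seen from $S_*$ converge. Hence, after multiplying the action by any phase outside a finite set, the thimble is regular for all sufficiently small masses on that ray.

Below, $c$ and $C$ are positive constants that may change from line to line, and $X\asymp Y$ means $cY\le X\le CY$.

## 3 Nambu–Jona-Lasinio-like model with many flavors

### 3.1 Model setup

We give the zero-dimensional model of [7], at zero momentum, $n$ flavors and a $U(n)\times U(n)$ invariant four-fermion interaction. After the fermions are integrated out, the partition function is proportional to $\int d\sigma\,d\pi\,e^{-NS}$. Here $\sigma$ and $\pi$ are Hermitian $n\times n$ matrices and
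$$
S=\frac1G\operatorname{tr}(\sigma^2+\pi^2)-\log\big[\det(m+\sigma+i\pi)\det(m+\sigma-i\pi)\big],\qquad G,m>0 .
\tag{3.1}
$$
The partition function is a polynomial in $m$. After complexification, $\Phi_\pm=-(m+\sigma\pm i\pi)$ are independent complex matrices, and
$$
S=\frac1G\operatorname{tr}\big[(\Phi_++m)(\Phi_-+m)\big]-\log\det(\Phi_+\Phi_-).
\tag{3.2}
$$

### 3.2 Lefschetz thimble

Let $\mathcal C$ be the cone on which both $\Phi_\pm$ are Hermitian and positive definite. There the components of $\sigma$ are real, those of $\pi$ are imaginary, and $S$ is real. The flow is therefore tangent to $\mathcal C$. Since $\operatorname{tr}\Phi_+\Phi_-\ge0$ and $m>0$, the action tends to $+\infty$ at the boundary of $\mathcal C$ and at infinity.

The saddle equations are $\Phi_+(\Phi_-+m)=G=(\Phi_++m)\Phi_-$. Their difference gives $\Phi_+=\Phi_-$. The only solution in $\mathcal C$ is thus $\Phi_\pm=\lambda\mathbb 1$, with $\lambda>0$ and $\lambda(\lambda+m)=G$. This is the real saddle whose condensate points against the mass. The quadratic part of $S$ there is
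$$
\frac1G\operatorname{tr}\delta\Phi_+\delta\Phi_-+\frac1{2\lambda^2}\operatorname{tr}(\delta\Phi_+^2+\delta\Phi_-^2),
$$
which is positive definite because $\lambda^2<G$.

Every downward flow in $\mathcal C$ consequently ends at this saddle. The cone has the same dimension as the thimble, so the two agree near the saddle. Flow lines cannot cross zeros of the determinant, so $\mathcal C$ is the complete thimble. For $n=1$ it is the wedge found in [7].

### 3.3 Chiral limit

The integral over $\Phi_-$ is a Wishart integral, proportional to $\det(\Phi_++m)^{-N-n}$. Writing the eigenvalues of $\Phi_+$ as $mx_j$ and setting $\zeta=Nm^2/G$, we get
$$
Z_{\mathcal C}\propto e^{-n\zeta}\int_{x_1>\dots>x_n>0}\ \prod_{i<j}(x_i-x_j)^2\prod_j\frac{x_j^N\,e^{-\zeta x_j}}{(1+x_j)^{N+n}}\,dx_j .
\tag{3.3}
$$
The omitted factor is nonzero and independent of $m$.

The integrand is at most $\prod_j(1+x_j)^{n-2j}e^{-\zeta x_j}$. As $\zeta\to0$, the integral of the $j$-th factor is of order $\zeta^{-(n+1-2j)}$ for $2j\le n$, of order $\log(1/\zeta)$ for $2j=n+1$, and of order one otherwise.

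On the region $x_j\ge2x_{j+1}$, $x_n\ge1$, the integrand is also bounded below by a constant times the same product. Put the first $\lfloor n/2\rfloor$ variables in separated windows of order $1/\zeta$ and the last $\lfloor n/2\rfloor$ in separated windows of order one. For odd $n$, let the middle variable range between the two groups. This gives a matching lower bound. Since $\sum_{j\le n/2}(n+1-2j)=\lfloor n^2/4\rfloor$, we conclude that for every fixed $N\ge1$
$$
|Z_{\mathcal C}|\asymp m^{-2\lfloor n^2/4\rfloor}\times
\begin{cases}1,& n\text{ even},\\ \log(1/m),& n\text{ odd}.\end{cases}
\tag{3.4}
$$
The logarithm of [7] is the case $n=1$. We next show that such exponents follow from symmetry alone.

## 4 Lattice models in arbitrary dimension

### 4.1 Model setup

Let $z\in\mathbb R^D$ collect the fields on all sites of a finite lattice, and let $z\cdot z'$ be the complex bilinear scalar product. We make three assumptions.

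- A compact connected group $K$ acts orthogonally on $\mathbb R^D$ and leaves $f$, $P$ and $R$ invariant.
- There is a real unit vector $v$, with stabilizer $H$, such that $K/H$ is a symmetric space of dimension $d\ge1$. Thus $\mathfrak k=\mathfrak h\oplus\mathfrak m$ with $[\mathfrak h,\mathfrak m]\subset\mathfrak m$ and $[\mathfrak m,\mathfrak m]\subset\mathfrak h$.
- The symmetric action $S_0=f-\log P$ has a critical point $z_0=\Sigma v$, with $\Sigma\in\mathbb C\setminus\{0\}$ and $P(z_0)R(z_0)\ne0$. The only zero modes of its Hessian are the $d$ directions $\mathfrak m z_0$.

The last assumption is checked for standard models in Section 5.3. We break the symmetry by a source along the condensate:
$$
S_h=S_0+h\,\ell(z),\qquad \ell(z)=v\cdot z/\Sigma,\qquad h=se^{i\varphi},\quad s>0 .
\tag{4.1}
$$
In NJL models a fermion mass takes this form after a shift of $\sigma$, with $h\propto m$. If $z_0$ minimizes a real action, then $h>0$ puts it at the top of the tilted vacuum manifold, and $h<0$ makes it the true vacuum. The vacuum thimble, displaced from its Stokes ray, corresponds to $\varphi$ close to $\pm\pi$.

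Constants in this section may depend on the model and on $\varphi$, but not on $N$ or $s$.

### 4.2 Critical point

Give $\mathfrak m$ the norm $|X|=|Xv|$, and define the $H$-invariant slice
$$
\mathcal N=\{y\in\mathbb C^D:\ (Xv)\cdot y=0\ \text{ for all }X\in\mathfrak m\},\qquad r=\dim\mathcal N=D-d .
$$
It contains $z_0$ and is complementary to the zero modes. Hence $S_h|_{\mathcal N}$ has a non-degenerate critical point $z_h=z_0+O(h)$. Its action is $S_*=S_0(z_0)+h+O(h^2)$.

Write $z=e^{iX}y$ with $X\in\mathfrak m_{\mathbb C}$ and $y\in\mathcal N$. Invariance of $S_0$ gives
$$
S_h(z)=S_h(y)+h\,q(X,y),\qquad q(X,y)=\big[(e^{-iX}-1+iX)v\big]\cdot y/\Sigma .
\tag{4.2}
$$
The term $iXv$ could be included because it is orthogonal to $\mathcal N$. We have $q=O(X^2)$ and $q(X,z_0)=|X|^2/2+\dots$ for real $X$. So $z_h$ is a non-degenerate critical point of the full action for small $h\neq0$. Its thimble is the one we study.

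The $\mathfrak h$-component of $e^{-iX}de^{iX}$ maps $\mathcal N$ into itself and drops out of the Jacobian. The $\mathfrak m$-component gives
$$
dz=i^d\,j(y)\,\Omega(X)\,dX\,dy,\qquad
\Omega(X)=\det{}_{\mathfrak m}\frac{\sinh(\operatorname{ad}iX)}{\operatorname{ad}iX}.
\tag{4.3}
$$
Here $j(y)=\det[(X_av)\cdot(X_by)]$ for an orthonormal basis $X_a$ of $\mathfrak m$, so $j(z_0)=\Sigma^d$.

We split $q=q_0+\delta q$, with $q_0(X)=q(X,z_0)$. The term $\delta q$ couples the Goldstone zero modes to all other modes. It must be controlled for $|X|$ as large as $\log(1/s)$.

### 4.3 Non-compact orbit

For real $X$, the points $e^{iX}v$ form the non-compact dual of $K/H$. Let $\mathfrak a\subset i\mathfrak m$ be a maximal Abelian subspace, with closed Weyl chamber $\mathfrak a_+$ and positive restricted roots $\alpha$ of multiplicities $m_\alpha$. Every $iX$ equals $gug^{-1}$ with $g\in H$ and $u\in\mathfrak a_+$. The polar integration formula [19] reads
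$$
\Omega(X)\,dX\ \propto\ dg\,\prod_{\alpha>0}\sinh^{m_\alpha}\!\alpha(u)\;du .
\tag{4.4}
$$

The elements of $\mathfrak a$ act as commuting Hermitian matrices. Decompose $v=\sum_\mu v_\mu$ into nonzero joint eigenvectors with weights $\mu$, and put $p_\mu=|v_\mu|^2$. Since $v$ is real, $p_{-\mu}=p_\mu$. Since $uv\neq0$ for $u\ne0$, the expression $\|u\|=\max_\mu|\mu(u)|$ is a norm. For real or complex $u$, (4.2) gives
$$
q_0(u)=\sum_\mu p_\mu\big(\cosh\mu(u)-1\big),\qquad
|\delta q|\le C|y-z_0|\,\big(e^{\|u\|}-1-\|u\|\big).
\tag{4.5}
$$
For real $u$ we have $q_0\asymp\cosh\|u\|-1$. Hence $|\delta q|\le C|y-z_0|\,q_0$ on the whole non-compact orbit.

Let $V(\tau)=\int_{q_0\le\tau}\Omega\,dX$ and $2\rho=\sum_{\alpha>0}m_\alpha\alpha$. We define
$$
a=\max\{2\rho(u):\ u\in\mathfrak a_+,\ \|u\|\le1\},\qquad b=\text{dimension of the set of maximizers}.
\tag{4.6}
$$
For large $\tau$, the region $q_0\le\tau$ lies between the polytopes $\|u\|\le\log\tau\mp C$. The density (4.4) is at most $Ce^{2\rho}$, and is at least $ce^{2\rho}$ at unit distance or more from the walls. The function $e^{2\rho}$ is constant on the maximizing face and decays exponentially away from it. Thus, as in [12,13],
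$$
V(\tau)\asymp\tau^{d/2}\quad(\tau\to0),\qquad V(\tau)\asymp\tau^a\log^b\tau\quad(\tau\to\infty).
\tag{4.7}
$$
If $K/H$ is flat, there are no roots and $(a,b)=(0,d)$. Otherwise $a>0$. In all cases $V$ is unbounded.

The universal function of this paper is
$$
F(x)=\int_{\mathfrak m}\Omega(X)\,e^{-xq_0(X)}\,dX=\int_0^\infty e^{-\xi}\,V(\xi/x)\,d\xi .
\tag{4.8}
$$
We have $F(x)\ge e^{-1}V(1/x)$ for $x>0$. Together with (4.7) and monotonicity, this gives a $\kappa$ such that
$$
V(t/s)\le C(1+Nt)^\kappa F(Ns)\qquad\text{for all }t,s>0 .
\tag{4.9}
$$

### 4.4 Complex mass

To allow $\varphi\ne0$ and to include $\delta q$, we continue $V$ to complex $\tau$. On $\mathfrak a_{\mathbb C}$ consider the flow
$$
\frac{du_\theta}{d\theta}=i\,q_0\,\frac{\overline{\nabla q_0}}{|\nabla q_0|^2},\qquad u_0=u\in\mathfrak a ,
\tag{4.10}
$$
with the origin held fixed. It satisfies $q_0(u_\theta)=e^{i\theta}q_0(u)$. We call $\varphi_1\in(0,\pi)$ *admissible* if all these trajectories exist for $|\theta|\le\varphi_1$ and obey $|\nabla q_0|\ge c|q_0|$ with a single constant $c$.

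Small angles are always admissible. For real $u$, the radial derivative of (4.5) gives $|\nabla q_0|\ge c\sinh\|u\|$. The second derivatives are $O(\cosh\|u\|)$ within unit distance of $u$. So the lower bound persists, with $c/2$, on a complex ball of radius $\epsilon\min(1,\|u\|)$ around $u$. In that ball the speed of the trajectory is at most $C\min(1,\|u\|)$. It therefore stays there for a time independent of $u$. Section 5.2 shows that for QCD-like patterns every $\varphi_1<\pi$ is admissible.

Fix an admissible $\varphi_1$. The maps $u\mapsto u_\theta$ have three properties, uniformly in $\theta$.

- They move points by a bounded distance, because the speed is at most $1/c$.
- They are Lipschitz. The derivative of the vector field is at most $C(1+|q_0||\nabla^2q_0|/|\nabla q_0|^2)$. Trajectories that start near the origin stay near it, and there this quantity is bounded by non-degeneracy. On the other trajectories, bounded displacement gives $|\nabla^2q_0|\le Ce^{\|u\|}\le C|q_0|$, so it is bounded again.
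- They commute with the Weyl group, so they send each wall $\alpha=0$ into its complexification.

For $u\in\mathfrak a_+$ it follows that $|\alpha(u_\theta)|\le\min(C\alpha(u),\alpha(u)+C)$, and likewise for $\|u_\theta\|$. Therefore
$$
|\sinh\alpha(u_\theta)|\le C\sinh\alpha(u),\qquad |\delta q(u_\theta)|\le C|y-z_0|\,q_0(u).
$$

Now take the moments $V_l(\tau;y)=\int_{q_0\le\tau}(\delta q)^l\,\Omega\,dX$. After averaging over $H$, the integrand is an entire function of $u$. For $\tau=|\tau|e^{i\theta}$, integrate it over the image of $\mathfrak a_+\cap\{q_0\le|\tau|\}$ under (4.10). The boundary of this chain lies on complex walls and on the level set $q_0=\tau$. By Stokes' theorem the integral is holomorphic in $\tau$. The estimates above give
$$
|V_l(\tau;y)|\le C\,\big(C|y-z_0|\,|\tau|\big)^l\,V(|\tau|),\qquad|\arg\tau|\le\varphi_1,
$$
with $C$ independent of $l$. The case $l=0$ continues $V$, and through (4.8) also $F$, to this sector.

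Finally, let $V(\tau;y)$ be the function that fact (i) associates, at small $\tau$, with $X\mapsto q(X,y)$ and the form $\Omega\,dX$. For $q=q_0+\epsilon\,\delta q$ and a holomorphic top form $\omega$, differentiation of the boundary gives $\partial_\epsilon\int_{q\le\tau}\omega=-\partial_\tau\int_{q\le\tau}\delta q\,\omega$. The Taylor series in $y-z_0$ is therefore
$$
V(\tau;y)=\sum_{l\ge0}\frac{(-\partial_\tau)^l}{l!}\,V_l(\tau;y).
$$
Fix $\varphi_2<\varphi_1$. For $|\arg\tau|\le\varphi_2$, Cauchy's estimate on a disc of radius $c|\tau|$, together with (4.7), bounds the $l$-th term by $C(C|y-z_0|)^lV(|\tau|)$. We conclude that $V(\tau;y)$ is holomorphic for all $\tau$ in this sector and all $y$ in a fixed ball around $z_0$ in $\mathcal N$, and that there
$$
|V(\tau;y)|\le C\,V(|\tau|).
\tag{4.11}
$$
The ball does not shrink as $\tau\to\infty$. This is what allows us to reach the chiral limit.

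### 4.5 Lefschetz thimbles up to a fixed height

Let $|\varphi|<\varphi_2$. Choose coordinates $y=y_h(\eta)$ on $\mathcal N$, holomorphic in $(\eta,h)$ near the origin, with $S_h(y)=S_*+\eta^2/2$. Put $\Lambda_h(\eta)=R(y)\,j(y)\det(\partial y/\partial\eta)$. By (4.2), the height is $\eta^2/2+hq$.

The Morse lemma with parameters brings $q$ to the form $\xi^2/2$ near $X=0$. Apply fact (i) in the coordinates $(\sqrt h\,\xi,\eta)$ and do the $\xi$ integral first. For small $t$ and a suitable orientation, this gives
$$
A(t)=i^d\int_{\eta\in\mathbb R^r,\ \eta^2\le2t}d\eta\;\Lambda_h(\eta)\,
V\Big(\frac{t-\eta^2/2}{h};\,y_h(\eta)\Big).
\tag{4.12}
$$

The derivation covers only a range of $t$ that shrinks with $s$. However, rescale $\eta$ by $\sqrt t$ and use Section 4.4. The right side is then seen to be analytic for $0<t\le\delta$ whenever $0<s\le s_0$, where $\delta$ and $s_0$ are fixed positive numbers. By fact (ii), (4.12) holds exactly on this whole interval.

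At fixed $\tau$, the function $\Lambda_h(\eta)V(\tau;y_h(\eta))$ is holomorphic in $(\eta,h)$ on a fixed polydisc, and is bounded there by $CV(|\tau|)$. It thus equals $\Lambda_0(0)V(\tau)$, plus a term linear in $\eta$, plus $O(|\eta|^2+s)V(|\tau|)$. The linear term integrates to zero, so
$$
A(t)=i^d\Lambda_0(0)\int_{\eta^2\le2t}d\eta\;V\Big(\frac{t-\eta^2/2}{h}\Big)+O\big((t+s)\,t^{r/2}\,V(t/s)\big).
\tag{4.13}
$$

Insert this in $e^{NS_*}Z_\delta=e^{-N\delta}A(\delta)+N\int_0^\delta e^{-Nt}A(t)\,dt$. By (4.9), the error term contributes $O(N^{-1}+s)\,N^{-r/2}F(Ns)$. The boundary term, and the cost of extending the main term to $t=\infty$, are both $O(e^{-N\delta/2})F(Ns)$. The extended main term factorizes into a Gaussian integral and (4.8). We obtain our first main result:
$$
\boxed{\,Z_\delta=\mathcal A_N\,e^{-NS_*}\Big[F(Nh)+O\big(N^{-1}+|h|\big)\,F(N|h|)\Big]\,}
\tag{4.14}
$$
**uniformly for all $N\ge1$ and $0<|h|\le s_0$** on the ray $\arg h=\varphi$. Here
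$$
\mathcal A_N=\frac{(i\Sigma)^d\,R(z_0)\,(2\pi/N)^{r/2}}{\sqrt{\det S_0''(z_0)|_{\mathcal N}}}\ne0 .
$$

It remains to find $F(x)$ at small complex $x$. Apply fact (iii) to $q_0$ on the variety $K_{\mathbb C}/H^0_{\mathbb C}$, where $H^0$ is the identity component. It shows that $V(\tau)$ has a convergent expansion at infinity in real powers and logarithms. Its leading term is fixed by (4.7), and is then the leading term throughout the sector. Dominated convergence in (4.8) yields
$$
F(x)\sim c\,x^{-a}\log^b(1/x)\qquad(x\to0,\ |\arg x|\le\varphi_2).
\tag{4.15}
$$

For each sufficiently large fixed $N$, therefore, $|Z_\delta|$ is of exact order $s^{-a}\log^b(1/s)$ as $s\to0$. The positive weight $\int_{\mathcal J}|R\,e^{-NS}dz|$ of the *complete* thimble is at least $|Z_\delta|$, so it diverges as well.

### 4.6 Complete thimbles for polynomial actions

The form $dz$ carries a residual phase, so the upper part of the thimble might cancel this divergence. We now exclude that when $P=1$. Take the thimble regular at all heights for $0<s\le s_0$, which can be arranged as in Section 2. Put
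$$
T(s)=e^{NS_*}(Z_{\mathcal J}-Z_\delta)=\int_\delta^\infty e^{-Nt}B(t,s)\,dt,\qquad B=\partial_tA .
$$

By fact (ii), $B$ is analytic on the real strip $t\ge\delta$, $0<s\le s_0$. Fact (iii) applies to it through the polynomial map $(z,h)\mapsto(S_h(z),h)$, since $S_*$ is holomorphic in $h$. In the complex variables $(t,s)$ its singularities lie on an analytic curve.

Add to this curve its complex conjugate and the lines $s=0$, $s=s_0$, $t=\delta$, $t=\infty$. Blow up real points until the union has normal crossings with real branches along the real locus. The compactified strip is then covered by finitely many coordinate quadrants $w_1,w_2\ge0$. In each of them $B$ has the form (2.3), while $s$ and $1/t$ are monomials times non-vanishing analytic functions.

If neither $s$ nor $1/t$ vanishes along an axis $w_i=0$, that axis lies over the strip itself. There $B$ is locally bounded, so its expansion contains no term that is unbounded in $w_i$. For any other axis, $w_i\ge c\,s/t$. Hence, for some $\kappa'>0$,
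$$
|B(t,s)|\le C(t/s)^{\kappa'},\qquad |T(s)|\le C s^{-\kappa'}e^{-N\delta}.
\tag{4.16}
$$
Since $|\mathcal A_N|F(Ns)\ge cN^{-D/2}$, this already shows that **(4.14) holds for $Z_{\mathcal J}$ itself whenever $e^{-N\delta/(2\kappa')}\le|h|\le s_0$.**

To take $s\to0$ at fixed $N$, we use the Mellin method for fibre integrals [14]. Let $\chi(s)$ be a smooth cutoff equal to one near $s=0$, and consider $\int s^{\lambda-1}\chi(s)T(s)\,ds$. Use a partition of unity and discard the pieces supported away from $s=0$. In the others, absorb the non-vanishing factor of $s$ into a coordinate. What remains is a finite sum of integrals
$$
\int_{w_1,w_2>0}w_1^{k_1\lambda+\alpha_1}w_2^{k_2\lambda+\alpha_2}\,(\log w_1)^{j_1}(\log w_2)^{j_2}\,\psi(w)\,e^{-Nt}\,dw ,
$$
with integers $k_i\ge0$, not both zero, and $N$-independent test functions $\psi$.

The factor $e^{-Nt}$ is smooth on the closed quadrant and vanishes to all orders where $t=\infty$. Its derivatives of order $l$ are $O(N^le^{-N\delta})$. An axis with $k_i=0$ causes no divergence, because it lies either over $t=\infty$ or over the strip.

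Integration by parts now continues these integrals meromorphically in $\lambda$, with rapid decay in vertical strips. The poles lie in a fixed discrete set of rationals and have bounded order. Each Laurent coefficient is bounded in terms of finitely many derivatives of $\psi e^{-Nt}$. Mellin inversion gives, for some fixed $l$,
$$
T(s)=\sum_{\gamma\ge0,\ j}c_{\gamma j}(N)\,s^{-\gamma}\log^j(1/s)+o(1),\qquad c_{\gamma j}(N)=O(N^le^{-N\delta}),
\tag{4.17}
$$
where the sum runs over a finite set independent of $N$.

There are two cases. If (4.17) contains a nonzero term more singular than $s^{-a}\log^b(1/s)$, then $Z_{\mathcal J}$ diverges faster than $Z_\delta$. If it does not, then $T/(\mathcal A_NF(Nh))$ tends, as $s\to0$, to a limit that is exponentially small in $N$. In both cases (4.14) and (4.15) give our second main result:
$$
\boxed{\ \liminf_{s\to0}\ \frac{|Z_{\mathcal J}|}{|\mathcal A_N\,e^{-NS_*}F(Nh)|}\ \ge\ 1-\frac CN\ }
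\tag{4.18}
$$
**For every sufficiently large fixed $N$, the complete thimble integral diverges at least like $|h|^{-a}\log^b(1/|h|)$.** This proves the expectation of [7] for this class of theories, in every spacetime dimension.

## 5 QCD-like models

### 5.1 Exponents

For $SO(d+1)\to SO(d)$ with a vector order parameter, $q_0=\cosh u-1$ and the density is $\sinh^{d-1}u$. Hence
$$
F(x)=2e^x(2\pi/x)^\nu K_\nu(x),\qquad\nu=(d-1)/2 .
\tag{5.1}
$$
The divergence is logarithmic for $d=1$ and of order $m^{-(d-1)}$ otherwise.

A fermion-bilinear order parameter leads to $U(n)/O(n)$, $U(n)\times U(n)/U(n)$ or $U(2n)/Sp(2n)$. Their root multiplicities are $\beta=1,2,4$. In terms of the eigenvalues $e^{u_j}$ of the Goldstone matrix,
$$
q_0=\frac1n\sum_j(\cosh u_j-1),\qquad \text{density}=\prod_{i<j}\sinh^\beta\frac{u_i-u_j}2 .
$$
If the axial $U(1)$ is absent, $U$ is replaced by $SU$, with $n\ge2$, and $\sum_ju_j=0$.

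We must maximize $2\rho=\frac\beta2\sum_j(n+1-2j)u_j$ subject to $|u_j|\le1$. The maximum has $u_j=1$ for $2j<n+1$ and $u_j=-1$ for $2j>n+1$. For odd $n$ the middle variable is free unless the trace is fixed. Thus
$$
a=\beta\lfloor n^2/4\rfloor,\qquad
b=\begin{cases}1&\text{for odd }n\text{ with the axial }U(1),\\0&\text{otherwise.}\end{cases}
\tag{5.2}
$$
For $\beta=2$ this agrees with the independent calculation (3.4). The chiral symmetries of two- and three-flavor QCD give $m^{-2}$ and $m^{-4}$.

### 5.2 Thimble of the true vacuum

We show that every $\varphi_1<\pi$ is admissible for these patterns. It suffices to prove $|\nabla q_0|\ge c|q_0|$ on the whole set $|\arg q_0|\le\varphi_1$. The vector field (4.10) is then bounded there, so its trajectories exist.

Without the trace constraint, use $\min_\pm|\cosh u_j\pm1|\le|\sinh u_j|$. It shows that the distance from $q_0$ to the interval $[-2,0]$ is at most $C|\nabla q_0|$. In the sector this distance is at least $c|q_0|$, which proves the claim. The same argument covers spheres.

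With the constraint, $|\nabla q_0|\asymp\Delta$, where $\Delta=\max_{i,j}|\sinh u_i-\sinh u_j|$. Suppose that $\Delta=o(|q_0|)$ along a sequence in the sector. Passing to a subsequence leaves two cases.

- *All $e^{u_j}$ converge in $\mathbb C\setminus\{0\}$.* In the limit all $\sinh u_j$ are equal. So $k$ of the eigenvalues equal some $w$, and the rest equal $-1/w$. Then $q_0+1=(2k-n)(w+1/w)/(2n)$, and the constraint gives $w^{2k-n}=\pm1$. Either $2k=n$ or $|w|=1$, so the limit of $q_0$ lies in $[-2,0]$. The sector forces it to be $0$, which requires all $e^{u_j}\to1$. Near this non-degenerate point $|\nabla q_0|\ge c|q_0|^{1/2}$, a contradiction.
- *$M=\max_j|\sinh u_j|\to\infty$.* Since $q_0=O(M)$, we have $\Delta=o(M)$, so every $|\sinh u_j|\sim M$. Then $\cosh u_j=\pm\sinh u_j+O(1/M)$ and $|e^{u_j}|\asymp M^{\pm1}$, with the same sign. The constraint forces the two signs to occur equally often. Hence $q_0+1=O(\Delta+1/M)$, which gives $q_0\to-1$, outside the sector.

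The results of Section 4 therefore hold for all $|\varphi|<\pi$, and in particular for the vacuum thimble.

### 5.3 Lattice realizations

We now check the Hessian assumption of Section 4.1.

**Lattice NJL model.** Take naive fermions on a periodic lattice of any dimension, with $L$ sites and all sides at least three. Use gamma matrices that admit an anticommuting $\gamma_5$. With $\mathcal D$ the naive Dirac operator,
$$
S_0=\frac1G\sum_x\operatorname{tr}(\sigma_x^2+\pi_x^2)-\log\det(\mathcal D+\sigma+i\gamma_5\pi).
$$
Put $\hat p_\mu=\sin p_\mu$ and $E_p=\sigma_0^2+\hat p^2$, and let $n_\gamma$ be the spinor dimension. For large enough $G$, the gap equation $1/G=(n_\gamma/2L)\sum_pE_p^{-1}$ has a real solution $\sigma_0\ne0$. Using it to eliminate $G$, the quadratic action around $\sigma=\sigma_0\mathbb 1$ becomes
$$
\frac{n_\gamma}{4L}\sum_{k,p}\frac{\big(4\sigma_0^2+|\widehat{p+k}-\hat p|^2\big)\operatorname{tr}\delta\sigma_k^\dagger\delta\sigma_k+|\widehat{p+k}-\hat p|^2\operatorname{tr}\pi_k^\dagger\pi_k}{E_pE_{p+k}} .
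$$
A possible mixing term is odd under $p\to-p-k$ and cancels. The only zero modes are the $n^2$ constant pion fields. A fermion mass gives $h=-2nLm\sigma_0/G$. So $x=Nh$ is, up to normalization, the product of mass, condensate and volume used in the $\epsilon$-regime [20].

**Relativistic Bose gas.** For the complex action simulated in [9], at chemical potential $\mu$ in the condensed phase, the Hessian at momentum $k$ has determinant
$$
\omega_k(\omega_k+M_\sigma^2)+4\sinh^2\!\mu\,\sin^2k_0,\qquad
\omega_k=2\cosh\mu\,(1-\cos k_0)+2\sum_{j\ge1}(1-\cos k_j).
$$
Here $M_\sigma^2>0$ is the radial curvature of the potential. The only zero mode is the constant phase.

**Linear sigma and Yukawa models.** Add a nearest-neighbor kinetic term to the potential $(\phi^2-1)^2$, or to $\operatorname{tr}(\Phi^\dagger\Phi-1)^2+|\det\Phi-1|^2$ for $SU(n)\times SU(n)$. The Hessian is a sum of non-negative forms whose common kernel consists of the constant Goldstone modes. A fixed number of chirally coupled naive fermions can be included in $R$.

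The last two classes have polynomial actions, so (4.18) applies to them.

### 5.4 Condensate

To measure the condensate, insert $\ell(z)=\ell(y)+q$ in the integral. In (4.12) this replaces $V(\tau;y)$ by $\ell(y)V(\tau;y)+\int_0^\tau\tau'\,dV(\tau';y)$, which is bounded by $C(1+|\tau|)V(|\tau|)$. The steps of Section 4.5 then replace $F$ by $F-F'$. For $N\to\infty$ at fixed $x=Nh$ with $F(x)\ne0$, we get
$$
\langle\ell\rangle_{\rm thimble}\ \to\ 1-\frac{F'(x)}{F(x)} .
\tag{5.3}
$$
This holds for the thimble up to height $\delta$. For polynomial actions it also holds for the complete thimble, since (4.16) did not use the invariance of $R$.

If $a>0$, the right side behaves as $a/x$ at small $x$. On the vacuum thimble $x$ is close to the negative axis. The one-thimble condensate thus becomes large and points *against* the source, whereas the condensate averaged over the compact vacuum manifold vanishes at $x=0$.

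For spheres the cancellation is explicit, through the identity
$$
K_\nu(e^{-i\pi}x)-e^{i\pi\nu}K_\nu(x)=i\pi I_\nu(x).
$$
By (5.1), the two terms on the left come from the vacuum thimble and the opposite thimble. Their combination gives $x^{-\nu}I_\nu(x)$, the integral over the compact sphere, which is regular at $x=0$.

## 6 Conclusion and perspective

The singular chiral limit found in [7] is not an artifact of zero dimensions. A single thimble replaces the compact vacuum manifold by its non-compact dual, whose volume is cut off only by the mass. This leads to the uniform formula (4.14) and, for polynomial actions, to the divergence (4.18) of the complete thimble integral. A purely logarithmic law in (4.14) occurs only for flat vacuum manifolds.

For QCD-like patterns, a one-thimble calculation fails at small $|Nh|$, however weak the coupling. This is consistent with the simulations in [9], and (5.3) gives the failure in closed form. It does not conflict with one-thimble dominance when the volume is sent to infinity before the mass is removed.

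Several limitations remain.

- For lattice actions that contain $\log P$, we have proved the divergence of $Z_\delta$ and of the positive weight of the complete thimble. We have not excluded a cancellation by the residual phase above height $\delta$, because fact (iii) does not apply to such actions. Section 3 settles this for one fermionic thimble in zero dimensions.
- Equation (4.18) is a lower bound. A faster divergence with an exponentially small coefficient is not excluded.
- Our constants depend on the lattice, and we make no claim about the continuum limit.
- Non-symmetric cosets are not covered, nor is QCD in its gauge-field variables, where the order parameter is not an integration variable.
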